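# On the onset of chaos in a strongly deformed hyperbolic Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic Duffing oscillator is a damped, periodically driven mass in a double well whose shape depends on a deformability parameter $\mu$. Simulations by Dikandé indicate that varying $\mu$ alone can switch chaos on and off. We prove that such a transition exists and locate it sharply for large $\mu$, at any fixed damping $\gamma$, frequency $\omega$ and barrier height $a/4$. The critical forcing amplitude is asymptotic to $C_*a^{3/4}\gamma^{3/2}\sqrt\mu/(\omega\ln^2\mu)$, with $C_*\approx1.84$ given in closed form. Below it there are exactly three periodic motions, and every trajectory converges to one of them. Above it the Poincaré map has a topological horseshoe with three symbols. Strong deformation therefore suppresses chaos under any given drive, although the Melnikov threshold of the model stays bounded.

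## I. Introduction

A driven mass in a double well is a basic model for buckled beams, bistable circuits and molecules with two conformations. A central question for these systems is how hard they must be driven before their motion becomes chaotic.

For the Duffing oscillator the classical answer comes from Melnikov's method [1,2]. It requires weak damping and forcing, and it detects a homoclinic intersection without describing all trajectories when there is none. At finite damping, horseshoes have been located numerically [3]. Chaotic solutions of an undamped Duffing equation have also been constructed by shooting [4].

The quartic double well has a rigid shape, which led Dikandé and Kofané to introduce deformable hyperbolic potentials [5]. Homoclinic bifurcation in a deformable double well was studied in [6]. More recently Dikandé [7] examined the damped and driven oscillator whose minima move with a parameter $\mu$ at constant barrier height. His simulations, for two choices of damping and drive, show transitions between periodic and chaotic motion as $\mu$ changes. To our knowledge, no sharp boundary between chaos and globally regular motion has been proved for this model.

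In this work we obtain that boundary for large $\mu$, without assuming that the damping or the drive is small. In this regime the barrier is a plateau lying between two much narrower wells. Each visit to a well costs a definite amount of energy. The drive can repay that cost only while it changes sign, and the largest possible repayment can be computed exactly. We first describe the model and its free motion. We then show that this energy balance decides the fate of every trajectory.

## II. The model and its equilibria

The equation of motion is [7]

$$\ddot x+\gamma\dot x+V_\mu'(x)=f\cos\omega t,\qquad V_\mu=\frac a4(\sigma^2-1)^2,\qquad \sigma=\frac{\sinh\mu x}{\mu},\tag{1}$$

with $a,\gamma,\omega,\mu>0$ and $f\ge0$. We write $T=2\pi/\omega$ and denote the time-$T$ Poincaré map by $\mathcal P$. Without forcing, the equilibria are the saddle $\sigma=0$ and the minima $\sigma=\pm1$. Energy is measured from the saddle:

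$$E=\tfrac12\dot x^2+V_\mu-a/4 .$$

In the fast variables $q=\mu x$ and $\tau=\mu t$, with $W(q)=V_\mu(x)$, we have $q_\tau=\dot x$ and

$$q_{\tau\tau}+\frac\gamma\mu q_\tau+W'(q)=\frac f\mu\cos\frac{\omega\tau}\mu .\tag{2}$$

Since $d\sigma/dq=(\sigma^2+\mu^{-2})^{1/2}$,

$$W'=a\sigma(\sigma^2-1)\sqrt{\sigma^2+\mu^{-2}},\qquad W''=a\big[(3\sigma^2-1)(\sigma^2+\mu^{-2})+\sigma^2(\sigma^2-1)\big].\tag{3}$$

## III. The separatrix in the regime of free motion

Let $\gamma=f=0$ and $E=0$, and put $\varphi=\arctan(\sqrt2\mu)$. The variable $y=\tanh\mu x$ obeys $\dot y^2=ay^2(1-y^2/\sin^2\varphi)$. The separatrix is therefore

$$x_h(t)=\frac1{2\mu}\ln\frac{\cosh\sqrt a\,t+\sin\varphi}{\cosh\sqrt a\,t-\sin\varphi}.$$

Its action is $\int\dot x_h^2\,dt=A_\mu/\mu$, where

$$A_\mu=2\int_0^{\sqrt2}\Big(\frac{a\sigma^2-a\sigma^4/2}{\sigma^2+\mu^{-2}}\Big)^{1/2}d\sigma\ \longrightarrow\ A=\pi\sqrt{a/2}\qquad(\mu\to\infty).\tag{4}$$

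For comparison we record the standard Melnikov estimate $f_M=\gamma\int\dot x_h^2dt\big/\big|\int\dot x_he^{i\omega t}dt\big|$. Put $\varpi=\omega/\sqrt a$. Differentiate $\mu x_h$ in $\varphi$ and use

$$\int_{\mathbb R}\frac{e^{i\varpi u}\,du}{\cosh u+\cos\psi}=\frac{2\pi\sinh\varpi\psi}{\sin\psi\,\sinh\pi\varpi}$$

at $\psi=\pi/2\pm\varphi$. Integrating back in $\varphi$ gives

$$f_M=\frac{\gamma A_\mu\cosh(\pi\varpi/2)}{\pi\sinh(\varpi\varphi)}\ \longrightarrow\ \gamma\sqrt{a/2}\,\coth\frac{\pi\varpi}2 .\tag{5}$$

First-order theory thus predicts a bounded threshold. At fixed damping the true threshold tends to infinity.

## IV. Dynamics under damping and periodic forcing

Define

$$m_*=\frac{6(40-11\sqrt{13})}{(\sqrt{13}-3)^{8/3}}\approx7.75,\qquad C_*=12\Big(\frac{\pi}{\sqrt2\,m_*}\Big)^{3/2}\approx1.84,$$

$$f_*(\mu)=C_*\,\frac{a^{3/4}\gamma^{3/2}}{\omega}\,\frac{\sqrt\mu}{\ln^2\mu}.\tag{6}$$

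**Theorem.** *Fix $a,\gamma,\omega>0$ and $0<\varepsilon<1/2$. For all sufficiently large $\mu$ the following statements hold.*

*(i) If $0\le f\le(1-\varepsilon)f_*(\mu)$, equation (1) has exactly three periodic solutions. All have period $T$. One is a saddle and two are asymptotically stable. Every solution converges to one of them, and $\mathcal P$ has zero topological entropy on every compact invariant set.*

*(ii) If $(1+\varepsilon)f_*(\mu)\le f\le\mu^{1-\varepsilon}$, then $\mathcal P$ has a compact invariant set on which it is semiconjugate to the full shift on three symbols. Its entropy there is at least $\ln3$, and (1) has at least $3^n$ solutions of period $nT$ for every $n\ge1$.*

**Corollary.** *For every fixed $f$, the conclusion of (i) holds for all large $\mu$. Moreover, put*

$$\mu_*=\frac{16\,\omega^2f^2\ln^4f}{C_*^2a^{3/2}\gamma^3}.$$

*If $f$ is large enough, the conclusion of (ii) holds for $f^{1+\varepsilon}\le\mu\le(1-\varepsilon)\mu_*$, and that of (i) holds for every $\mu\ge(1+\varepsilon)\mu_*$.*

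The corollary follows from the theorem with a smaller $\varepsilon$. Indeed, $f_*$ increases to infinity for $\mu>e^4$, and $f_*(k\mu_*)/f\to\sqrt k$ as $f\to\infty$.

Throughout the proof of the theorem, $f\le\mu^{1-\varepsilon}$ and $\mu$ is large. Positive constants $C,C_1,c_0$ depend only on $a,\gamma,\omega,\varepsilon$, and $o(1)$ refers to $\mu\to\infty$. We put

$$L=\ln\mu,\qquad\delta=L^{-2},$$

and call the region $|\sigma|\le\delta$ the *strip*.

### A. Dissipation and capture

**Lemma 1.** *Every solution eventually satisfies $E\le C_1L$.*

*Proof.* The function $H=\frac12\dot x^2+V_\mu+\frac\gamma2x\dot x+\frac{\gamma^2}4x^2-fx\cos\omega t$ satisfies

$$\dot H=-\tfrac\gamma2(\dot x^2+xV_\mu')+O(f|x|).$$

Treating $|\sigma|\le2$ and $|\sigma|\ge2$ separately in (3) gives $xV_\mu'=qW'\ge V_\mu-CL$. Also $|q|\le C(L+|\sigma|)$, so $f|x|+x^2=o(1)(1+V_\mu)$. Hence $H+1$ is comparable to $\dot x^2+V_\mu+1$, and $\dot H\le-c_0H+CL$. ∎

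We call a solution *captured* if $E\le-a\delta^2/4$ at some time.

**Lemma 2.** *Each well contains an asymptotically stable $T$-periodic solution, which attracts all solutions captured in that well.*

*Proof.* Consider the right well, with minimum $q_1$, and let $J=\{q>0:W\le a/4-a\delta^2/8\}$. On $J$ we have $\delta/2\le\sigma\le\sqrt2$. So $J$ has length $O(\ln L)$, and $W'',W'''$ are bounded on it. By (3), $W''\ge c_0$ in a neighborhood of $q_1$ of fixed size. On the rest of $J$, $W'$ has the sign of $q-q_1$ and $|W'|\ge c_0\delta^2$.

Put $\Pi(y,r)=W(r+y)-W(r)-W'(r)y$. For $|r-q_1|\le\mu^{-\varepsilon/2}$ and $r+y\in J$, these facts give

$$L^{-5}y^2\le y\Pi_y\le Cy^2,\qquad \tfrac12L^{-5}y^2\le\Pi\le Cy^2,\qquad|\Pi_r|\le Cy^2 .$$

Let $r(\tau)$ satisfy $|r-q_1|\le\mu^{-\varepsilon/2}$ and $|r_\tau|\le\mu^{-1-\varepsilon/2}$, and let it solve (2) up to a residual of size at most $\rho$. For a solution $q=r+y$ define

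$$Q=\tfrac12y_\tau^2+\Pi+\frac\gamma{2\mu}yy_\tau+\frac{\gamma^2}{4\mu^2}y^2 .$$

As long as $q\in J$,

$$Q_\tau\le-\frac\gamma{2\mu}(y_\tau^2+y\Pi_y)+r_\tau\Pi_r+C\rho\sqrt Q\le-\frac{c_0Q}{\mu L^5}+C\rho\sqrt Q.\tag{7}$$

First let $r$ be the instantaneous minimum, defined by $W'(r)=(f/\mu)\cos(\omega\tau/\mu)$. Then $r-q_1=O(\mu^{-\varepsilon})$, $r_\tau=O(\mu^{-1-\varepsilon})$ and $\rho=O(\mu^{-2-\varepsilon})$. By (7), $Q$ decreases whenever $\sqrt Q\ge CL^5\mu^{-1-\varepsilon}$. Since $Q=E+a/4+o(\delta^2)$ while $Q$ is bounded, a captured solution never reaches $\partial J$.

The compact convex set $\sqrt Q\le CL^5\mu^{-1-\varepsilon}$ is mapped into itself after one period. Brouwer's theorem gives a periodic solution in it. This solution is itself an admissible $r$, now with $\rho=0$. With that choice, (7) gives exponential decay of $Q$. ∎

### B. The energy cost of a visit to a well

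To resolve the motion on the barrier we choose $N\in[\mu,\mu^{4/3}]$ and set

$$\ell=\tfrac12\ln N,\qquad X=q/\ell,\qquad s=\sqrt N\,t/\ell .$$

Equation (1) becomes

$$X''+\nu X'+U'(X)=g(s),\qquad g=\frac\lambda\Omega\cos\Omega s,\tag{8}$$

where

$$U=\frac{\mu^2}{N}\Big(W-\frac a4\Big),\qquad\nu=\frac{\gamma\ell}{\sqrt N},\qquad\Omega=\frac{\omega\ell}{\sqrt N},\qquad\lambda=\frac{\omega\ell^2\mu f}{N^{3/2}}.$$

Let $\lambda_*=3(\gamma A/m_*)^{3/2}$. In case (i) we take $N=\mu$, so that $\lambda=\lambda_*f/f_*\le(1-\varepsilon)\lambda_*$. In case (ii) we choose $N$ so that $\lambda=(1+\varepsilon)\lambda_*$. This is possible by continuity, since $\lambda=o(1)$ at $N=\mu^{4/3}$. In both cases $\lambda$ is bounded and $\nu,\Omega\to0$.

The strip is now $|X|\le c$, where $\sinh\ell c=\delta\mu$ and $1.4\le c\le2$. There $U'=-\frac{a\ell}{2N}(1-\sigma^2)\sinh2\ell X$. Together with (3), this gives the following properties for each fixed small $\eta>0$:

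- **(U1)** $U''<0$ and $|U''|\ge\ell|U'|$ on the strip.
- **(U2)** $U,U'\to0$ uniformly on $|X|\le1-\eta$, whereas $-U'(1+\eta)\to\infty$.
- **(U3)** $-U'(c)>\max|g|$.

Let $b(s)\in(-c,c)$ be the top of the tilted barrier, defined by $U'(b)=g$, and let $h=U(b)-gb$ be its height. Then $0\le h\le2|g|$. By (U2), $h-|g|\to0$ when $g$ stays bounded. Define

$$\Phi=h-U(X)+gX,\qquad e=\tfrac12X'^2-\Phi .$$

Thus $e$ is the energy relative to the tilted barrier. On the strip, $\Phi$ is convex in $X$ and has minimum $0$ at $b$. Since $h'=-g'b$,

$$X''+\nu X'=\Phi_X,\qquad e'=-\nu X'^2-g'(s)\,(X-b).\tag{9}$$

In particular $e'\le4\lambda$ in the strip.

A *visit* is an excursion out of the strip. A *passage* is the stay in the strip between two visits. Counting energy loop by loop, as we now do, is familiar from the theory of separatrix crossing [8].

**Lemma 3.** *A solution with $|X|\ge c$ and $-a\delta^2/4<E\le C_1L$ enters the strip transversally within $s$-time $o(1)$. A visit that starts with such an energy passes the bottom of the well and lowers $e$ by at least $\Delta-o(1)$, where*

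$$\Delta=\gamma A\mu/N .$$

*If a visit starts with $|e|\le B$, for a fixed $B$, then these statements apply and the loss is $\Delta+o(1)$.*

*Proof.* Take $\sigma>0$. By (2), $E$ changes by $O(L^5\mu^{-\varepsilon})=o(\delta^2)$ in a $\tau$-interval of length $L^4$. During that time

$$q_\tau^2=2E+a\sigma^2-\tfrac a2\sigma^4\ge a\delta^2/4\qquad\text{for }\delta\le\sigma\le5/4,$$

and $q_{\tau\tau}\le-a/2$ for $\sigma\ge5/4$. The solution therefore turns at most once, beyond $\sigma=5/4$, and reaches the strip in $\tau$-time $O(L^3)$. This is $o(1)$ in the time $s$.

Since $X$ remains bounded, the $g'$ term in (9) contributes $o(1)$. The damping term contributes a loss $(\gamma\mu/N)\int|q_\tau|\,|dq|$. Each of the two legs of this integral equals

$$\int_\delta^{\sigma_{\max}}\Big(\frac{2E+a\sigma^2-a\sigma^4/2}{\sigma^2+\mu^{-2}}\Big)^{1/2}d\sigma .$$

By Fatou's lemma and (4), this is at least $A/2-o(1)$. If $|e|\le B$ initially, then $E=N\mu^{-2}(e+h+gX)=o(\delta^2)$. The integrand is then bounded, and the integral tends to $A/2$. ∎

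### C. Motion on the barrier

The difference $w$ of two solutions in the strip satisfies $w''+\nu w'=k(s)w$, with $k\ge k_0>0$ for a $k_0$ depending on the parameters. We use two consequences.

First, if $w(s_0)=0<w'(s_0)$, then $w$ is increasing on both sides of $s_0$ and cannot stay bounded on either half-line. This follows from $(\mathrm e^{\nu s}w')'=\mathrm e^{\nu s}kw$.

Second, if both solutions stay in the strip on $[s_0,s_1]$, the maximum principle gives

$$|w|\le4\big(\mathrm e^{-\kappa(s-s_0)}+\mathrm e^{-\kappa(s_1-s)}\big),\qquad\kappa>0,\quad\kappa^2+\nu\kappa=k_0.\tag{10}$$

By (U3), the constants $-c$ and $c$ are ordered lower and upper solutions of (8). Hence every Dirichlet problem with boundary values in $[-c,c]$ has a solution in the strip [9]. It is unique by the first consequence, so it depends continuously on its end times and end values. Passing to limits gives solutions in the strip on half-lines and on the whole line.

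By (10), the solution $X_0$ on the whole line is unique, hence periodic. It attracts every solution that eventually stays in the strip. It is a saddle, because its variational equation has a solution growing at least like $\mathrm e^{\kappa s}$ and the product of its multipliers is $\mathrm e^{-\gamma T}$.

For each $s_0$, exactly one solution starts at $X(s_0)=\pm c$ and remains in the strip afterwards. Let $e^{\rm st}_\pm(s_0)$ be its value of $e$ at $s_0$. Define $e^{\rm un}_\pm(s_0)$ in the same way for the solution that stays in the strip at all earlier times.

For a passage $[s_0,s_1]$ put

$$\chi=e(s_0)-e^{\rm st}(s_0),\qquad\chi'=e(s_1)-e^{\rm un}(s_1),$$

using the appropriate edges. Comparison with the two half-line solutions gives the following sign rule.

**(S)** *If the passage starts and ends on the same edge, then $\chi,\chi'<0$. If it crosses the strip, then $\chi,\chi'>0$.*

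For example, a solution entering at $c$ with $\chi<0$ is slower than the half-line solution. It stays above that solution and so cannot reach $-c$.

### D. The limiting problem

Let $G(s)=\alpha+\beta s$. A *profile* is a $C^1$ function $Y:[0,\infty)\to[-1,1]$ with $Y(0)=1$, made of finitely many pieces of three kinds:

- flights, in whose interior $|Y|<1$ and $Y''=G$;
- rests at $Y=1$, during which $G\le0$;
- rests at $Y=-1$, during which $G\ge0$.

We construct a profile for every $(\alpha,\beta)$ and set

$$K(\alpha,\beta)=\tfrac12Y'(0)^2,\qquad m(\alpha,\beta)=K(\alpha,-\beta)-K(\alpha,\beta).$$

**Lemma 4.** *We have*

$$\max_\alpha|m(\alpha,\beta)|=m_*(|\beta|/3)^{2/3}=\gamma A\,(|\beta|/\lambda_*)^{2/3}.$$

*For $\beta<0$ the maximum is attained at some $\alpha_*>0$, where $m>0$.*

*Proof.* For $\beta=0$ take $Y=1$ if $\alpha\le0$. If $\alpha>0$, take $Y=-1+\frac\alpha2(d-s)_+^2$ with $\alpha d^2=4$. Here $m=0$.

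Rescaling time gives $K(k^2\alpha,k^3\beta)=k^2K(\alpha,\beta)$. It therefore suffices to treat $G=3(u\pm s)$. Write $v_\pm=|Y'(0)|$ for the two signs, and put $Z(\xi)=(3\xi-\xi^3)/2$ for $|\xi|\le1$.

For $G=3(u+s)$ the profile ends with a rest at $-1$, reached as follows.

- If $u\le-1$, it rests at $1$ and then follows $-Z(s+u)$. Thus $v_+=0$.
- If $u\ge-1$, define $d\in(0,2]$ by $3u=4/d^2-2d$. On $[0,d]$ take the decreasing flight $Y=-1+\frac12(d-s)^2(3u+2d+s)$. Thus $v_+=4/d-d^2/2$.

For $G=3(u-s)$ the profile ends with a rest at $1$.

- If $u\le0$, then $Y=1$ and $v_-=0$.
- If $0\le u\le2$, take $Y=1-\frac12s(s-\frac32u)^2$ on $[0,\frac32u]$. Its minimum is $1-u^3/4\ge-1$, and $v_-=9u^2/8$.
- If $u\ge2$, define $d_1\in(0,1]$ by $3u=4/d_1^2+2d_1$. On $[0,d_1]$ take $Y=-1+\frac12(d_1-s)^2(3u-2d_1-s)$. The profile then rests at $-1$ until $s=u-1$ and follows $Z(s-u)$. Thus $v_-=4/d_1+d_1^2/2$.

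Since $m$ is odd in $\beta$, we need only examine $M(u)=m(3u,-3)=\frac12(v_+^2-v_-^2)$.

For $u\le0$ we have $0\le M(u)\le M(0)$. For $u\ge2$ we have $d,d_1\le1$ and

$$M=2(d+d_1)+(d^4-d_1^4)/8,$$

so $|M|<5$. For $0\le u\le2$ put $z=d^3\in[(\sqrt3-1)^3,2]$. Then

$$M=\frac{(z+1)(6z-z^2-2)}{z^{8/3}}>0,\qquad\frac{dM}{dz}=-\frac{(z+4)(z^2+6z-4)}{3z^{11/3}} .$$

The maximum is at $z=\sqrt{13}-3$ and equals $m_*$. ∎

**Lemma 5.** *Along a sequence $\mu_n\to\infty$, let $X_n(s_n)=c$, and let $X_n$ stay in the strip on $[s_n,s_n+D_n]$.*

*(a) If $D_n\to\infty$ and $(g,g')(s_n)\to(\alpha,\beta)$, then $e(s_n)\to K(\alpha,\beta)-\alpha-|\alpha|$.*

*(b) If $\inf D_n>0$ and $|g(s_n)|\to\infty$, then $e(s_n)\to0$.*

*For $[s_n-D_n,s_n]$ the same holds with $\beta$ replaced by $-\beta$ in the limit. For the edge $-c$, replace $(\alpha,\beta)$ by $(-\alpha,-\beta)$ in the limit.*

*Proof.* Translate $s_n$ to $0$. The proof does not use the sign of $\nu$, so the last two assertions follow by time reversal and reflection.

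*Step 1: $e$ varies slowly.* Let $I$ be an interval of length at most $1$ spent in the strip. Multiplying (8) by $X$ and using $XU'\le0$ gives

$$\int_IX'^2\le4\sup_I|X'|+2|\nu|+2|I|\max|g| .$$

Here $|\nu|\max|g|=\gamma\lambda/\omega$ and $X'^2=2e+2\Phi$. Also $\Phi\le C\delta^2\mu^2/N$, so $|\nu|\sqrt\Phi\le C/L$. Equation (9) now yields

$$\operatorname{osc}_Ie\le C|I|+o(1)\big(1+\sup_I|e|\big).$$

It is therefore enough to find, for each small fixed $\theta>0$, a time in $[0,\theta]$ at which $e$ is within $O(\theta)+o(1)$ of the claimed limit.

*Step 2: if $\operatorname{osc}_IX_n\to0$ on a fixed interval $I$, then $\min_I|e|\to0$.* Otherwise there are $\eta>0$ and a subsequence with $e\ge\eta$ throughout $I$, or with $e\le-\eta$ throughout $I$. In the first case $|X_n'|\ge\sqrt{2\eta}$, which is impossible. In the second case $\Phi\ge\eta$. By convexity, $X_n''+\nu X_n'=\Phi_X$ then has constant sign and modulus at least $\eta/4$. This is also impossible, since $X_n''+\nu X_n'\to0$ in distributions.

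*Step 3: proof of (b).* On $[0,\theta]$ we have $g(s)/g(0)\to1$ uniformly. Put $w=X_n-b(0)$ and fix a small $\eta>0$. By (U1), $|U'|$ changes by a factor of at least $\mathrm e^{\ell\eta}$ over a distance $\eta$ from $b(0)$. Hence

$$w''+\nu w'\ge|g(0)|/2\quad\text{where }w\ge\eta,\qquad w''+\nu w'\le-|g(0)|/2\quad\text{where }w\le-\eta .$$

Suppose $|w|\ge\eta$ at a point of $[\theta/3,2\theta/3]$. Follow the solution in a time direction in which $|w|$ is initially nondecreasing. It leaves the strip in time $o(1)$, a contradiction. So $w\to0$ uniformly on that interval, and Step 2 applies.

*Step 4: proof of (a).* Since $|g''|\le\lambda\Omega\to0$, we have $g\to G$ locally uniformly. Fix a small $\eta$ and a large $D$. By (U2), the first time $\theta_n$ at which $X_n=1+\eta$ tends to $0$. Thus $w=X_n-Y$ satisfies $|w(\theta_n)|\le2\eta$, and $|w|\le3$ on $[0,D]$.

Consider a point of $[0,D]$ where $w>\eta$. There $X_n>-1+\eta$, so $-U'(X_n)\ge-o(1)$. During a flight or a rest at $-1$ we have $Y''\le G$. During a rest at $1$ we have $X_n>1+\eta$, so $-U'(X_n)\to\infty$. In all cases

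$$w''+\nu w'\ge-o(1)\qquad\text{a.e. where }w>\eta .$$

The same argument gives $w''+\nu w'\le o(1)$ where $w<-\eta$. The maximum principle, applied on each component of $\{|w|>2\eta\}$, gives

$$|w(s)|\le2\eta+3s/D+o(1)\qquad\text{on }[\theta_n,D].$$

Hence $X_n\to Y$ locally uniformly on $(0,\infty)$.

If $Y$ begins with a rest, then $\alpha\le0$ and $K=0$. The claimed limit is $0$, and Step 2 applies. If $Y$ begins with a flight, (U2) and (8) give $C^1$ convergence on $[\theta/2,\theta]$. Then

$$e(\theta)\to\tfrac12Y'(\theta)^2-G(\theta)Y(\theta)-|G(\theta)|=K-\alpha-|\alpha|+O(\theta).\qquad∎$$

Every sequence has a subsequence on which $(g,g')(s_n)$ converges or $|g(s_n)|\to\infty$. Lemmas 4 and 5 therefore give three uniform statements.

- **(C1)** The functions $e^{\rm st}_\pm$ and $e^{\rm un}_\pm$ are bounded independently of large $\mu$.
- **(C2)** For an arc in the strip with both ends on edges, $\chi,\chi'\to0$ if its duration tends to infinity. The same holds if its duration is bounded below and $|g|\to\infty$ at both ends.
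- **(C3)** If $s'-s=o(1)$, then $e^{\rm un}_\pm(s)-e^{\rm st}_\pm(s')\le\gamma A(\lambda/\lambda_*)^{2/3}+o(1)$. If also $(g,g')(s)\to(\alpha,\beta)$, this difference tends to $m(\pm\alpha,\pm\beta)$.

### E. The regular regime: proof of (i)

Here $\Delta=\gamma A$ and $\lambda\le(1-\varepsilon)\lambda_*$. Captured solutions converge by Lemma 2, and solutions that eventually stay in the strip converge to $X_0$. Suppose that, along a sequence $\mu_n\to\infty$, there is a solution of neither kind. We may assume $\lambda_n\to\lambda_\infty$.

By Lemmas 1 and 3, each such solution eventually consists of infinitely many alternating passages and visits. Number these passages by $j$. Lemma 3 and (C3) give an $\eta>0$, independent of large $n$, such that

$$\chi_{j+1}\le\chi_j'-\eta .\tag{11}$$

If some $\chi_j$ is negative, then (S) and (11) give $\chi_k\le-\eta$ for all $k>j$. If all $\chi_j$ are positive, (11) gives $\chi'_j\ge\eta$ for all $j$. In either case, after discarding finitely many passages,

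$$\max(|\chi_j|,|\chi_j'|)\ge\eta .\tag{12}$$

By (C2), the remaining passages have durations at most some $D$ independent of large $n$.

Suppose $\lambda_\infty=0$. A passage raises $e$ by at most $4\lambda_nD=o(1)$, while a visit lowers it by at least $\gamma A/2$. So $e\to-\infty$ as $s\to\infty$, for each large $n$.

Suppose $\lambda_\infty>0$. The intervals on which $|\cos\Omega s|\ge1/2$ have lengths tending to infinity and fill two thirds of the time axis. A passage that meets one of them has $|g|\to\infty$ at both ends. By (12) and (C2), its duration is uniformly $o(1)$. Visits also last $o(1)$. The mean number of visits per unit time therefore tends to infinity with $n$. Each costs at least $\gamma A/2$, while $e'\le4\lambda_n$ between visits. Again $e\to-\infty$ for each large $n$.

Both cases are impossible, because $e$ is bounded below for fixed parameters. Hence every solution converges to one of the three periodic solutions. The only recurrent points of $\mathcal P$ are then three fixed points, and the variational principle gives zero entropy. ∎

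### F. The chaotic regime: proof of (ii)

Here $\lambda=(1+\varepsilon)\lambda_*$ and $0<\Delta\le\gamma A$. By Lemma 4 there is an $\alpha_*>0$ with

$$m(\alpha_*,-\lambda)=-m(\alpha_*,\lambda)=\gamma A(1+\varepsilon)^{2/3}.$$

Let $P=2\pi/\Omega$, which tends to infinity, and put

$$I^\pm=\{s\in[0,P]:g(s)\le\pm\alpha_*\}.$$

These are intervals contained in $[P/5,4P/5]$. At their left ends $g'\to-\lambda$, and at their right ends $g'\to\lambda$. By (C3), for $s'-s=o(1)$ the quantity

$$e^{\rm un}_\pm(s)-e^{\rm st}_\pm(s')-\Delta\tag{13}$$

has opposite signs at the two ends of $I^\pm$, and is bounded away from zero there.

Take an $n$-periodic sequence $(i_k)$ of symbols from $\{-,0,+\}$. We construct an $nT$-periodic solution with the following behavior in the $k$th forcing period. It visits the left well once if $i_k=-$, stays in the strip if $i_k=0$, and visits the right well once if $i_k=+$. The zero sequence is realized by $X_0$.

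Otherwise let $0\le k_1<\dots<k_r<n$ be the positions of the nonzero symbols. Let $B$ exceed the bound in (C1) by $1$. The unknowns are

$$(s_j,\xi_j)\in\big(k_jP+I^{i_{k_j}}\big)\times[-B,B],\qquad j=1,\dots,r .$$

Launch a visit from the prescribed edge at time $s_j$ with $e=\xi_j$. By Lemma 3 it ends at a time $s_j'=s_j+o(1)$ with $e=\xi_j'=\xi_j-\Delta+o(1)$. By transversality, $s_j'$ and $\xi_j'$ depend continuously on the unknowns.

Join the end of each visit to the start of the next by the Dirichlet solution of Section IV C, taking indices cyclically with $s_{r+1}=s_1+nP$. Let $\zeta_j$ and $\zeta_j'$ be the values of $e$ on the joining arcs at $s_j$ and $s_j'$. Every arc lasts at least $P/3$. By (C2),

$$\zeta_j=e^{\rm un}(s_j)+o(1),\qquad\zeta_j'=e^{\rm st}(s_j')+o(1),$$

uniformly in the sequence and in the unknowns.

At each junction the two velocities point in the same direction. The pieces therefore form a solution as soon as their energies agree, that is, when

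$$\xi_j-\zeta_j=0,\qquad\zeta_j-\zeta_j'-(\xi_j-\xi_j')=0\qquad(j=1,\dots,r).\tag{14}$$

The first expression has opposite signs on the faces $\xi_j=\pm B$. The second equals (13) up to $o(1)$, so it has opposite signs on the two faces of $s_j$. The Poincaré–Miranda theorem [10] states that a continuous map from a box in $\mathbb R^{2r}$ to $\mathbb R^{2r}$ has a zero if each component has opposite signs on its own pair of opposite faces. Thus (14) has a solution. This gives $3^n$ distinct solutions of period $nT$.

Let $\Lambda$ be the closure of the set of states taken at times $t\in T\mathbb Z$ by all these solutions. It is invariant under $\mathcal P$, and it is compact by Lemma 1. During one forcing period, each of the solutions satisfies one of the conditions

$$(0)\ \ \max|\sigma|\le\delta,\qquad(+)\ \ \min\sigma\ge-\delta,\ \max\sigma\ge1,\qquad(-)\ \ \max\sigma\le\delta,\ \min\sigma\le-1 .$$

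These conditions are closed and mutually exclusive. They therefore define a continuous coding $\Lambda\to\{-,0,+\}^{\mathbb Z}$ that intertwines $\mathcal P$ with the shift. Its image is compact and contains all periodic sequences, so the coding is onto. The entropy of $\mathcal P|_\Lambda$ is thus at least $\ln3$. ∎

## V. Concluding remarks

We have proved that the deformability parameter alone can take the hyperbolic Duffing oscillator from chaos to globally regular motion. For large $\mu$, the infimum of the forcing amplitudes that give positive entropy is asymptotic to (6). Below this threshold there is no chaotic invariant set, no subharmonic and no sustained motion between the wells. The ratio of the true threshold to the Melnikov value (5) diverges like $\sqrt\mu/\ln^2\mu$, so the limits of weak damping and strong deformation do not commute. The drive enters the threshold only through $f\omega$, its slope when it changes sign.

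The result is asymptotic. The proof does not say how large $\mu$ must be, and it makes no claim about the values $\mu\le0.75$ simulated in [7]. It also does not show that the chaotic set is an attractor, or describe the period-doubling bifurcations expected inside the window $f/f_*=1+o(1)$.

## References

1. V. K. Melnikov, "On the stability of the center for time-periodic perturbations", *Trans. Moscow Math. Soc.* **12**, 1 (1963).
2. P. Holmes, "A nonlinear oscillator with a strange attractor", *Phil. Trans. R. Soc. A* **292**, 419 (1979).
3. J. Cheng and X.-S. Yang, "Variation of entropy in the Duffing system with the amplitude of the external force", arXiv:2512.19119 (2025).
4. S. Ai and S. P. Hastings, "A shooting approach to layers and chaos in a forced Duffing equation", arXiv:math/0105043 (2001).
5. A. M. Dikandé and T. C. Kofané, "Exact kink solutions in a new non-linear hyperbolic double-well potential", *J. Phys.: Condens. Matter* **3**, L5203 (1991).
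6. M. F. Kepnang Pebeu, F. T. Ndjomatchoua, T. L. M. Djomo Mbong, C. L. Gninzanlong, C. B. Tabi and T. C. Kofané, "Orbital stability and homoclinic bifurcation in a parametrized deformable double-well potential", *Chaos, Solitons and Fractals* **130**, 109411 (2020).
7. A. M. Dikandé, "On a hyperbolic Duffing oscillator with linear damping and periodic forcing", arXiv:2503.01196 (2025).
8. A. I. Neishtadt, "Passage through a separatrix in a resonance problem with a slowly-varying parameter", *J. Appl. Math. Mech.* **39**, 594 (1975).
9. C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, 2006).
10. C. Miranda, "Un'osservazione su un teorema di Brouwer", *Boll. Un. Mat. Ital.* (2) **3**, 5 (1940).
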